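\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,slashed,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\phir}{\overline{\varphi}}
\newcommand{\psir}{\overline{\psi}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Cohomogeneity one isometric solitons of $\G$-structures: \\ a short proof of the Ivey--Karigiannis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
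\maketitle

\begin{abstract}
Ivey and Karigiannis constructed cohomogeneity one solitons for the isometric flow of $\G$-structures on $\R^7$, on Calabi--Yau cylinders, on nearly K\"ahler cones and on the Bryant--Salamon manifolds, and found how their torsion behaves at infinity. We give a short proof of these results. In terms of arclength, the soliton ODE and the norm of the torsion depend on the background only through the mean curvature of the level hypersurfaces, so one computation covers every case. Existence follows by Picard iteration, and the asymptotics follow from two sign arguments, which also give rates. On cylinders we find a family of solitons that is missing from the original statement.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

A $\G$-structure $\varphi$ on a $7$-manifold $M$ determines a metric $g$, a $4$-form $\psi = \star\varphi$, and a torsion tensor $T$ which vanishes exactly when $\varphi$ is parallel. Grigorian~\cite{Gr1} studied the $L^2$ norm of $T$ among the $\G$-structures with a given metric. The associated negative gradient flow $\partial_t \varphi = (\tdiv T) \hk \psi$ is the \emph{isometric flow}. Its self-similar solutions are described by \emph{solitons}, which are triples $(\varphi, Y, c)$, with $Y$ a vector field and $c \in \R$, such that
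\begin{equation} \label{eq:soliton}
\mathcal L_Y g = 2c\, g, \qquad \tdiv T = -\tfrac12 \curl_\varphi Y + Y \hk T .
\end{equation}

The analytic theory of the flow is due to Bagaglini~\cite{Bag}, Grigorian~\cite{Gr2}, and Dwivedi--Gianniotis--Karigiannis~\cite{DGK}. The last of these papers shows that type I singularities are modelled on shrinking solitons ($c>0$) on $\R^7$, and asks whether nontrivial shrinking solitons exist there. Ivey and Karigiannis~\cite{IK} proved that they do. They studied~\eqref{eq:soliton} for the metrics of the following torsion-free $\G$-manifolds $(M, \phir)$, each of which carries a natural arclength function $s$.
\begin{enumerate}[(i)] \setlength\itemsep{-1mm}
\item Euclidean $\R^7$, with $s = |x|$.
\item A cylinder $(L \times N, ds^2 + g_N)$, where $N$ is a Calabi--Yau $3$-fold and $L$ is $\R$ or $S^1 = \R/\ell\Z$.
\item A cone $((0,\infty) \times N, ds^2 + s^2 g_N)$, where $N$ is a nearly K\"ahler $6$-manifold.
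\item The complete Bryant--Salamon manifolds $\Lambda^2_-(S^4)$, $\Lambda^2_-(\mathbb{CP}^2)$ and $\slashed S(S^3)$, with $s$ the arclength along the rays of the fibres, measured from the zero section.
\end{enumerate}
The $\G$-structures with the same metric and orientation as $\phir$ are parametrized by pairs $\pm(f,X)$ with $f^2 + |X|^2 = 1$; see Section~\ref{sec:torsion}. Put $\nu = \nabla s$. The cohomogeneity one ansatz of~\cite{IK} requires $f$ to be a function of $s$, and $X$ and $Y$ to be functions of $s$ times $\nu$. Equivalently,
\begin{equation} \label{eq:ansatz}
f = \cos \tfrac12 u(s), \qquad X = \sin \tfrac12 u(s) \; \nu, \qquad Y = b(s)\, \nu .
\end{equation}
We call such data \emph{radial}, and we call $u$ the \emph{profile}. It is determined by $\varphi$ modulo $2\pi$. In cases (i) and (iv), formula~\eqref{eq:ansatz} applies where $s>0$, and $f, X, Y$ must be smooth on all of $M$.

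\begin{thm} \label{thm:main}
The radial solitons on these backgrounds are as follows.
\begin{enumerate}[\rm (i)]
\item On $\R^7$, for all $c, \alpha \in \R$ there is exactly one global radial soliton with $u(0) = 0$ and $u'(0) = \alpha$, and there are no others. It has $Y = cs\,\nu$, its profile is odd and real analytic, and it is torsion-free only if $\alpha = 0$. If $c \le 0$, then $|T| \le 18/s$, so $|T| \to 0$ at infinity. If $c>0$ and $\alpha \ne 0$, then $|T| \ge C s^{-6} e^{cs^2/2}$ for some $C>0$ and all large $s$, so $|T| \to \infty$.
\item On a cylinder, $c = 0$, $b$ is constant, and $|T| = |u'|$. On $\R \times N$ the profiles are $u = c_0 + c_1 e^{bs}$ for $b \neq 0$, and $u = c_0 + c_1 s$ for $b = 0$, with $c_0, c_1 \in \R$ arbitrary. In particular, if $b c_1 \ne 0$ then $|T|$ tends to $0$ at one end and to $\infty$ at the other. The solitons on $S^1 \times N$ are the torsion-free ones, with $c_1 = 0$, together with those having $b = 0$ and $c_1 \in (2\pi/\ell)\Z$.
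\item The data $(u,b,c)$ define a soliton on a nearly K\"ahler cone if and only if they define one on $\R^7 \setminus \{0\}$, and $|T|$ is then the same function of $s$ on both. In particular, every profile in {\rm (i)} gives a soliton on every such cone, with the same asymptotics.
\item On a Bryant--Salamon manifold, $c = 0$ and $Y = 0$. For each $\alpha \in \R$ there is exactly one global radial soliton with $u(0) = 0$ and $u'(0) = \alpha$, and there are no others. Its profile is odd and real analytic, and it is torsion-free only if $\alpha = 0$. It satisfies $|T| \le 18/s$, so $|T| \to 0$ at infinity.
\end{enumerate}
\end{thm}

This is the main result of~\cite{IK}, with rates added and with the correction to (ii) explained in Remark~\ref{rmk:correction}. The only earlier proof known to us is the original one, and we simplify each of its three stages.

First, Ivey and Karigiannis compute Christoffel symbols and Laplacians for a class of bundle metrics, and then derive an ODE on each background. We show instead that the ODE is always
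\[
u'' + (H - b)\,u' + H' \sin u = 0, \qquad H = \Delta s,
\]
and $H$ can be read off from the volume form. Second, they solve the singular initial value problem by a formal series and a convergence theorem for regular singular points. We use one contraction, which gives existence, analyticity, parity and uniqueness together. Third, they prove decay of the torsion by Lyapunov functions, with a delicate argument in case (iv), and they prove growth by contradiction, quoting Bizo\'n--Wasserman~\cite{BW} and applying l'H\^opital's rule. We obtain decay in all cases from one barrier, and we prove growth directly.

Several of the ingredients are borrowed. The trigonometric form~\eqref{eq:ansatz} is from~\cite{IK}, where the identity $\Delta \nabla = \nabla \Delta$ is also used, for the fibre radius rather than for arclength. Reduction to an ODE along an isoparametric function is classical for harmonic maps~\cite{ER}. On $\R^7$ the ODE is that of corotational self-similar harmonic map flow~\cite{GR, BW}, and the substitution $u = sv$ is standard for equivariant maps; see for example~\cite{ST}. The singular initial value problem for harmonic maps of cohomogeneity one manifolds is treated by Siffert~\cite{Si}. Most importantly, the function $s^3u'$ and its second order equation, used in Section~\ref{sec:asymptotics}, are due to Bizo\'n and Wasserman~\cite{BW}. Our change there is to put their equation in divergence form, which removes their separate treatment of a degenerate case in dimension $7$ and yields the rate. None of the results of these papers is assumed below.

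\begin{rmk} \label{rmk:correction}
On a cylinder the ODE is $u'' = bu'$. In~\cite[Section 4.1]{IK} its solutions are listed as $c_0 + c_1 e^{bs}$, which omits the linear solutions that occur for $b=0$. These have constant nonzero $|T|$, and some of them are defined on $S^1 \times N$, for instance $u = 4\pi s/\ell$. So the assertions in~\cite{IK} that the solitons on $S^1 \times N$ are torsion-free, and that the nontrivial ones on $\R \times N$ have unbounded torsion, need the hypothesis $b \ne 0$.
\end{rmk}

\textbf{Notation.} A prime always denotes $d/ds$. Vectors and $1$-forms are identified by the metric, $\{e_i\}$ is a local orthonormal frame, repeated indices are summed, and $\Delta = \nabla_i \nabla_i$.

\section{Preliminaries} \label{sec:prelim}

We first state the facts about $\G$-structures that we use. We then reduce~\eqref{eq:soliton} to an ODE.

\subsection{Isometric structures and their torsion} \label{sec:torsion}

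Let $\phir$ be torsion-free, with metric $g$ and dual $4$-form $\psir$. The metric is Ricci-flat. The cross product, defined by $\langle U \times V, W\rangle = \phir(U,V,W)$, is parallel and skew-symmetric. The vector $U \times V$ is orthogonal to $U$ and $V$, and it has length $|U||V|$ when $U \perp V$.

By Bryant~\cite[Equation (3.6)]{Br}, the $\G$-structures with the same metric and orientation as $\phir$ are
\[
\varphi = (f^2 - |X|^2)\, \phir - 2f\, X \hk \psir + 2 X \wedge (X \hk \phir), \qquad f^2 + |X|^2 = 1,
\]
and $\varphi$ determines the function $f$ and the vector field $X$ up to a common sign. We regard the torsion of $\varphi$ as the endomorphism $T(Z) = Z \hk T$. For a torsion-free background, \cite[Lemma 2.9]{DGK} states that
\begin{equation} \label{eq:T}
T(Z) = 2\, X \times \nabla_Z X + 2 (Zf)\, X - 2f\, \nabla_Z X .
\end{equation}
The operators in~\eqref{eq:soliton} are $\tdiv T = (\nabla_{e_i} T)(e_i)$ and $(\curl_\varphi Y)_k = \nabla_i Y_j \, \varphi_{ijk}$.

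\subsection{Formulas for radial data} \label{sec:radial}

\begin{prop} \label{prop:reduction}
Let $s$ be a function on an open subset of $M$ such that $|\nabla s| = 1$ and $\Delta s = H(s)$. Put $\nu = \nabla s$, and let $\varphi$ and $Y$ be given by~\eqref{eq:ansatz}. Then $H' \le 0$ and
\begin{equation} \label{eq:normT}
|T|^2 = (u')^2 - 2H' (1 - \cos u).
\end{equation}
The first equation in~\eqref{eq:soliton} implies
\begin{equation} \label{eq:b}
b' = c, \qquad bH = 6c,
\end{equation}
and the second is equivalent to
\begin{equation} \label{eq:ODE}
u'' + (H - b)\, u' + H' \sin u = 0 .
\end{equation}
\end{prop}

\begin{proof}
Since $|\nu| = 1$, we have $\nabla_Z \nu \perp \nu$ for all $Z$. Since $\nabla \nu$ is symmetric, it follows that $\nabla_\nu \nu = 0$. Ricci-flatness gives $\Delta \nabla s = \nabla \Delta s$, and $0 = \frac12 \Delta |\nu|^2 = |\nabla \nu|^2 + \langle \Delta \nu, \nu \rangle$. Hence
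\begin{equation} \label{eq:riccati}
\Delta \nu = H' \nu, \qquad |\nabla \nu|^2 = -H' .
\end{equation}
Inserting~\eqref{eq:ansatz} in~\eqref{eq:T} gives
\begin{equation} \label{eq:Tradial}
T(Z) = -(Zu)\, \nu - \sin u \; \nabla_Z \nu + (1 - \cos u)\; \nu \times \nabla_Z \nu .
\end{equation}
The three terms are mutually orthogonal, and $\sin^2 u + (1-\cos u)^2 = 2(1 - \cos u)$. This proves~\eqref{eq:normT}.

Now take the divergence of~\eqref{eq:Tradial}. The terms in which the derivative falls on $\sin u$, on $1 - \cos u$, or on the first occurrence of $\nu$ all contain $\nabla_{\nabla u} \nu = u' \nabla_\nu \nu = 0$. What remains is
\begin{align*}
\tdiv T &= -(\Delta u)\, \nu - \sin u\; \Delta \nu + (1 - \cos u) \big( \nabla_{e_i} \nu \times \nabla_{e_i} \nu + \nu \times \Delta \nu \big) \\
&= -(u'' + H u' + H' \sin u)\, \nu,
\end{align*}
by~\eqref{eq:riccati}. The tensor $\nabla Y = b'\, \nu \otimes \nu + b\, \nabla \nu$ is symmetric, so $\curl_\varphi Y = 0$, and~\eqref{eq:Tradial} gives $Y \hk T = -b u' \nu$. Thus the second soliton equation is~\eqref{eq:ODE}. The first says that $\nabla Y = c\, g$. Evaluating it on $(\nu,\nu)$ and taking its trace give $b' = c$ and $b' + bH = 7c$.
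\end{proof}

The next lemma describes smoothness along $\{s = 0\}$. It applies to $\R^7$, viewed as a bundle over a point with $k=1$, and we will see that it applies in case (iv).

\begin{lemma} \label{lem:smooth}
Let $M$ be the total space of a Euclidean vector bundle with fibre norm $r$. Suppose that $s = \int_0^r k$ and $\nu = k^{-1} \partial_r$, where $k$ is a positive, even, real analytic function of $r \in \R$ with $\int_0^\infty k = \infty$. Then every odd real analytic profile gives a smooth pair $(f,X)$ on $M$. Conversely, every smooth radial pair is given, up to sign, by a smooth odd profile.
\end{lemma}

\begin{proof}
If $u$ is odd and analytic, then $\cos \frac u2$ and $(rk)^{-1} \sin \frac u2$ are even analytic functions of $r$, and hence smooth functions of $r^2$. The first is $f$, and $X$ is the second times the Euler field $r \partial_r$, which is smooth.

Conversely, restrict a smooth radial pair to a line through the origin of a fibre, parametrized by signed arclength $s$. There $f$ is smooth and even, and $X = a\, \partial_s$ with $a$ smooth and odd. So $f(0) = \pm 1$, and we may take $f(0) = 1$. The smooth solution of $e^{iu/2} = f + ia$ with $u(0) = 0$ is then odd.
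\end{proof}

Call $H$ \emph{admissible} if $sH$ extends to an even real analytic function on $\R$, and
\begin{equation} \label{eq:admissible}
sH \ge 2, \qquad 0 \le -s^2 H' \le 16 \qquad \text{for all } s>0 .
\end{equation}
All the analysis that we need is in the following statement, which is proved in Section~\ref{sec:ODE}.

\begin{prop} \label{prop:ODE}
Let $H$ be admissible and let $c, \alpha \in \R$. The equation
\begin{equation} \label{eq:ODEc}
u'' + (H - cs)\, u' + H' \sin u = 0 \qquad (s>0)
\end{equation}
has exactly one solution that extends to a smooth odd function on $\R$ with $u'(0) = \alpha$. This solution is real analytic, and the function $|T|$ given by~\eqref{eq:normT} satisfies the following.
\begin{enumerate}[\rm (a)] \setlength\itemsep{-1mm}
\item If $c \le 0$, then $|T| \le 18/s$.
\item If $c>0$, $\alpha \neq 0$ and $H = 6/s$, then $|T| \ge C s^{-6} e^{cs^2/2}$ for some $C>0$ and all large $s$.
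\end{enumerate}
\end{prop}

\section{Solitons on Euclidean $\R^7$} \label{sec:R7}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Here $H = 6/s$, which is admissible. Equation~\eqref{eq:b} forces $b = cs$, and $Y = cs\,\nu = c\, x^i \partial_i$ does satisfy $\mathcal L_Y g = 2cg$. So on $\R^7 \setminus \{0\}$ the soliton system is equivalent to $b = cs$ together with~\eqref{eq:ODEc}. For smooth data it then holds at the origin by continuity. By Lemma~\ref{lem:smooth}, the global radial solitons are therefore exactly those given by Proposition~\ref{prop:ODE}, which also supplies the estimates. Finally $|T| \ge |u'|$, so $T \not\equiv 0$ when $\alpha \neq 0$.
\end{proof}

\section{Solitons from $\mathrm{SU}(3)$-structures} \label{sec:SU3}

\subsection{Calabi--Yau cylinders}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here $H = 0$. By~\eqref{eq:b} we have $c = 0$ and $b$ constant, and conversely $b\,\partial_s$ is then a Killing field. Equations~\eqref{eq:ODE} and~\eqref{eq:normT} become $u'' = bu'$ and $|T| = |u'|$, which gives the result on $\R \times N$. A solution descends to $S^1 \times N$ exactly when $u(s + \ell) - u(s) \in 2\pi\Z$ for all $s$. For $b \neq 0$ this means $c_1 = 0$, and for $b = 0$ it means $c_1 \ell \in 2\pi\Z$.
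\end{proof}

\subsection{Nearly K\"ahler cones}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
On any $7$-dimensional cone, $H = 6/s$ and $\mathcal L_{s\partial_s}\, g = 2g$. By Proposition~\ref{prop:reduction}, the soliton system is equivalent to $b = cs$ together with~\eqref{eq:ODEc}, and $|T|$ is given by~\eqref{eq:normT}. Neither formula involves $N$, and $N = S^6$ gives $\R^7 \setminus \{0\}$.
\end{proof}

\section{Solitons on the Bryant--Salamon manifolds} \label{sec:BS}

Each of these manifolds is the total space of a Euclidean vector bundle of rank $p+1$ over a Riemannian manifold $B^n$. In orthonormal fibre coordinates $x_i$, with $r^2 = x_i x_i$, the metric is
\[
g = h^2 g_B + k^2 \sum_i \zeta_i^2, \qquad \zeta_i = dx_i + x_j\, \omega_{ij},
\]
where the connection forms $\omega_{ij} = -\omega_{ji}$ are pulled back from $B$. For a constant $\lambda > 0$, the data are as follows~\cite{BS}, \cite[Section 3]{KL}:
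\[
\begin{array}{lllll}
\Lambda^2_-(S^4),\ \Lambda^2_-(\mathbb{CP}^2): \quad & n = 4, & p = 2, \quad & h = \sqrt2\, (\lambda + r^2)^{1/4}, \quad & k = (\lambda + r^2)^{-1/4}, \\[2pt]
\slashed S(S^3): & n = 3, & p = 3, & h = \sqrt3\, (\lambda + r^2)^{1/3}, & k = 2 (\lambda + r^2)^{-1/6}.
\end{array}
\]
In both cases $h^n$ is a constant multiple of $\lambda + r^2$, and $k^p$ is a constant multiple of $(\lambda + r^2)^{-1/2}$.

\begin{lemma} \label{lem:BS}
The function $s = \int_0^r k$ satisfies the hypotheses of Proposition~\ref{prop:reduction} on $\{r>0\}$ and those of Lemma~\ref{lem:smooth}. Moreover $H$ is admissible, and $sH \to p$ as $s \to 0$.
\end{lemma}

\begin{proof}
Skew-symmetry of $\omega_{ij}$ gives $r\,dr = x_i \zeta_i$, so $g(\partial_r, \cdot) = k^2 dr$. Thus $\nu = \nabla s = k^{-1}\partial_r$ is a unit vector field. The $\omega_{ij}$ do not contribute to the volume form. In polar coordinates on the fibres, that form is therefore $h^n (rk)^p \, ds \wedge \vol_{S^p} \wedge \vol_B$, up to sign. So $\Delta s = \tdiv \nu$ is the derivative of $\log \big(h^n (rk)^p\big) = \log \big( r^p (\lambda + r^2)^{1/2} \big) + \text{const}$ with respect to $s$. Put $\rho = rk$ and $\tau = r^2/(\lambda + r^2) \in [0,1)$. Since $d/ds = \rho^{-1}\, r\, d/dr$, we find
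\[
H = \frac{p + \tau}{\rho}, \qquad \rho' = 1 - \frac{\tau}{p} \in \big[\tfrac12, 1\big].
\]
Hence $\rho \le s \le 2\rho$. In particular $sH \ge p \ge 2$, and $s \to \infty$ as $r \to \infty$. Since $\tau' \ge 0$, we also have
\[
0 \le -H' \le \frac{(p+\tau)\rho'}{\rho^2} \le \frac{4}{\rho^2} \le \frac{16}{s^2},
\]
where the first inequality comes from Proposition~\ref{prop:reduction}. Finally, $r \mapsto s$ is an odd analytic diffeomorphism of $\R$. So $\tau$ and $s/\rho$ are even analytic functions of $s$, with values $0$ and $1$ at $s=0$. It follows that $sH = (p+\tau)\,s/\rho$ is even and analytic, with value $p$ at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
By~\eqref{eq:b}, $b = cs + b_0$ and $c\, sH + b_0 H = 6c$. As $s \to 0$ we have $sH \to p$ and $H \to \infty$, so $b_0 = 0$ and $cp = 6c$. Thus $c = 0$ and $Y = 0$. The first soliton equation then holds trivially, and the second is~\eqref{eq:ODEc} with $c=0$. We conclude from Lemma~\ref{lem:smooth} and Proposition~\ref{prop:ODE}, exactly as in Section~\ref{sec:R7}.
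\end{proof}

\section{Existence and behaviour of the profiles} \label{sec:ODE}

It remains to prove Proposition~\ref{prop:ODE}. Let $p \ge 2$ be the value of $sH$ at $s = 0$.

\subsection{Local existence}

With $u = sv$ and $w = v'$, equation~\eqref{eq:ODEc} becomes $w' + (p+2)w/s = G(s,v,w)$, where
\[
G(s,v,w) = \Big( cs - \frac{sH - p}{s} \Big) w + \Big( c - \frac{(sH)'}{s} \Big) v + s^2 H' \, \frac{sv - \sin (sv)}{s^3} .
\]
Because $sH$ is even and analytic, $G$ is holomorphic for $|s|$ small and all $v,w \in \mathbb C$, and $G(-s,v,-w) = G(s,v,w)$. We multiply by $s^{p+2}$ and integrate from $0$. For $v$ smooth with $v(0) = \alpha$, the equation is thus equivalent to
\begin{equation} \label{eq:picard}
v(s) = \alpha + s \int_0^1 w(ts)\, dt, \qquad w(s) = s \int_0^1 t^{p+2}\, G\big(ts, v(ts), w(ts)\big)\, dt .
\end{equation}
This is Picard's integral equation for a nonsingular system, apart from the factor $t^{p+2} \le 1$, and it is solved in the same way. Let $D = \{ |v - \alpha| \le 1,\ |w| \le 1 \} \subset \mathbb C^2$. Choose $\delta>0$ and $K$ so that, for $|s| \le \delta$, the map $(v,w) \mapsto (w, G)$ is bounded by $K$ and is $K$-Lipschitz on $D$ in the maximum norm. Let $\varepsilon \le \min(\delta, 1/(2K))$. Then the right side of~\eqref{eq:picard} is a contraction of the complete space of continuous maps $\{ s \in \mathbb C : |s| \le \varepsilon\} \to D$ that are holomorphic in the interior. It preserves the closed subset on which $v$ is even, $w$ is odd, and both are real for real $s$. Its fixed point therefore gives an odd real analytic solution $u = sv$ with $u'(0) = \alpha$.

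Any smooth odd solution with $u'(0) = \alpha$ gives a continuous solution $[0,\varepsilon] \to D$ of~\eqref{eq:picard} when $\varepsilon$ is small. The same contraction estimate on $[0,\varepsilon]$ shows that it agrees there with the solution just constructed.

\subsection{Global existence}

For $s$ in a compact subinterval of $(0,\infty)$, equation~\eqref{eq:ODEc} expresses $u''$ as a globally Lipschitz function of $(u,u')$. So the local solution extends uniquely to $(0,\infty)$. It is analytic there because the equation is, and we extend it to $\R$ as an odd function.

\subsection{Asymptotics of the torsion} \label{sec:asymptotics}

\textbf{Decay for $c \le 0$.} The function $z = su'$ satisfies
\[
s z' = (1 - sH + cs^2)\, z - s^2 H' \sin u .
\]
By~\eqref{eq:admissible}, $s z z' \le -z^2 + 16 |z|$, so $z^2$ is decreasing wherever $|z| > 16$. Since $z(0) = 0$, we have $|z| \le 16$ everywhere. Then~\eqref{eq:normT} gives $s^2 |T|^2 \le 16^2 + 4 \cdot 16 < 18^2$, which is (a).

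\textbf{Growth for $c > 0$.} Let $H = 6/s$. Replacing $u$ by $-u$ if necessary, we may assume $\alpha>0$. Following~\cite{BW}, put $y = s^3 u'$, so that~\eqref{eq:ODEc} reads
\begin{equation} \label{eq:y}
\frac{y'}{s} = \Big( c - \frac{3}{s^2} \Big) y + 6 \sin u .
\end{equation}
Differentiating gives $y'' + (2/s - cs)\,y' = 6 s^{-2} (1 + \cos u)\, y$. In terms of $q = s^2 e^{-cs^2/2}\, y'$, this is the system
\[
y' = s^{-2} e^{cs^2/2}\, q, \qquad q' = 6 (1 + \cos u)\, e^{-cs^2/2}\, y ,
\]
whose coefficients are nonnegative. Since $y = \alpha s^3 + O(s^5)$ is analytic, both $y$ and $q$ are positive for small $s>0$. As long as they are positive they are nondecreasing, so they remain positive and nondecreasing for all $s>0$. Hence $q \ge q(1) > 0$ for $s \ge 1$, and~\eqref{eq:y} gives
\[
(cs^2 - 3)\, s^2 u' = y' - 6 s \sin u \ \ge\ q(1)\, s^{-2} e^{cs^2/2} - 6s .
\]
Thus $|T| \ge u' \ge C s^{-6} e^{cs^2/2}$ for some $C>0$ and all large $s$, which is (b). This proves Proposition~\ref{prop:ODE}, and with it Theorem~\ref{thm:main}. \qed

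\end{document}
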